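# A short proof of the matrix completion theorem for $H^\infty$ on coverings of Riemann surfaces of finite type

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brudnyi proved that on a covering of a Carathéodory hyperbolic Riemann surface of finite type, a bounded holomorphic matrix whose maximal minors satisfy the corona condition can be completed to a square matrix of determinant one. The bound does not depend on the covering. We derive this theorem directly from the theorems of Carleson and Beurling–Lax–Halmos on the unit disc, using one explicit Poincaré series. The corona theorem for such coverings is not assumed: it follows from the same series in a few lines.

## 1. Introduction

Write $\mathbb D$ for the unit disc and $\mathbb D^*=\mathbb D\setminus\{0\}$. For vector- and matrix-valued functions, $\|\cdot\|$ is the supremum of the pointwise norm. Matrices carry the operator norm. A Riemann surface is *Carathéodory hyperbolic* if its bounded holomorphic functions separate points, and *of finite type* if its fundamental group is finitely generated.

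**Theorem** (Brudnyi [8, Theorem 1.2]). *Let $r:X\to Y$ be a connected unbranched covering of a Carathéodory hyperbolic Riemann surface of finite type. Let $A$ be an $n\times k$ matrix over $H^\infty(X)$, where $k<n$. Suppose that $\|A\|\le M$ and that the $k\times k$ submatrices $A_J$ satisfy*
$$\max_J|\det A_J(x)|\ge\delta>0\qquad(x\in X).$$
*Then $A$ forms the first $k$ columns of an $n\times n$ matrix $\widetilde A$ over $H^\infty(X)$ with*
$$\det\widetilde A=1,\qquad \|\widetilde A\|\le C(Y,n,M,\delta).$$

### Previous results

Tolokonnikov [19] proved the completion theorem for the disc and for finite Riemann surfaces. Brudnyi [6] extended it to coverings of bordered surfaces, using a Forelli-type projection [5] and a Grauert-type theorem on maximal ideal spaces. For coverings of bordered surfaces, $H^\infty$ is now also known to be projective free [11] and to have stable rank one [10]. These results do not allow punctures in the base of the covering.

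The only proof of the full theorem that I know is the one in [8], which is also the source quoted in the later account [9]. It uses:

- the disc case [19] and the bordered case [6];
- the corona, interpolation and $\bar\partial$ theorems of [7], which rest on $L^2$ cohomology;
- an Oka principle that reduces the problem to a topological one on a maximal ideal space;
- fibrewise Stone–Čech compactifications, auxiliary Banach algebras, dimension theory and Chern classes.

The bound is then obtained indirectly, by working on the disjoint union of all coverings with all possible data.

### What is new

The new contribution is a proof that uses none of the items in that list and gives the bound directly.

We reduce to the case where $Y$ is a disc with finitely many punctures, and cover $X$ by two open sets whose components are discs or punctured discs. One additive splitting lemma for this cover (Lemma 1) then does all the work. It gives the corona theorem (Lemma 2) and, by iteration, it splits locally constant unitary transition matrices (Lemma 3). The Beurling–Lax–Halmos theorem shows that no other transition matrices are needed. As a by-product, Proposition 4 factors idempotent matrices over $H^\infty(X)$ with bounds independent of their size.

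Several of the devices have a history. Alling [3] used Ahlfors maps in the corona problem, and Earle and Marden [13] used Poincaré series for projections onto automorphic functions. Cauchy kernels with summable holomorphic weights are familiar from Jones [17]. Lemma 2 uses the usual Koszul correction [16]. The passage from invariant subspaces to flat unitary bundles appears in [1] and [6], and the first paragraph of the proof of Proposition 4 is a known argument on the disc (see [9, §2]).

### Results used

Besides textbook complex analysis and covering space theory, we use four classical theorems.

**(S)** (Stout [18, Theorem 8.1].) A Riemann surface of finite type is biholomorphic to a compact Riemann surface with finitely many points and finitely many disjoint closed discs with analytic boundaries removed.

**(A)** (Ahlfors [2].) If $Z$ is the interior of a compact bordered Riemann surface with nonempty border, there is a proper holomorphic map $Z\to\mathbb D$ with finitely many critical points.

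**(C)** (Carleson [12]; see [14, Chapter VIII].) If $f_1,\dots,f_\ell\in H^\infty(\mathbb D)$ satisfy $0<\delta\le\max_i|f_i|\le M$ on $\mathbb D$, then $\sum f_ib_i=1$ for some $b_i\in H^\infty(\mathbb D)$ with $\|b_i\|\le C(\ell,M,\delta)$.

**(B)** (Beurling–Lax–Halmos; see [15].) A nonzero closed subspace of $H^2(\mathbb D,\mathbb C^n)$ invariant under multiplication by $z$ equals $\Theta H^2(\mathbb D,\mathbb C^m)$ for some $m$ and some inner $n\times m$ matrix $\Theta$. Here *inner* means bounded and holomorphic, with $\Theta^*\Theta=I$ almost everywhere on the circle. The matrix $\Theta$ is unique up to a constant unitary right factor.

## 2. Reduction to a disc with punctures

Since $Y$ carries nonconstant bounded holomorphic functions, at least one disc is removed in (S). Thus $Y$ is a bordered surface $Z$ minus a finite set. Take $\varphi:Z\to\mathbb D$ from (A). Let $F\subset\mathbb D$ be a nonempty finite set containing $\varphi(Z\setminus Y)$ and the critical values of $\varphi$.

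The set $(\varphi\circ r)^{-1}(F)$ is closed and discrete in $X$, so its complement $X^\circ$ is connected. The map $\varphi\circ r:X^\circ\to\mathbb D\setminus F$ is a composition of two unbranched coverings of surfaces, hence is an unbranched covering. By Riemann's removable singularity theorem, $H^\infty(X^\circ)=H^\infty(X)$ isometrically. Since $F$ depends only on $Y$, **we may assume from now on that**
$$Y=\mathbb D\setminus F .$$

Rotate so that the points of $F$ have distinct real parts. Choose $\eta>0$ so that the intervals $[\operatorname{Re}a-2\eta,\operatorname{Re}a+2\eta]$, $a\in F$, are disjoint and lie in $(-1,1)$. Put
$$\lambda(w)=\min_{a\in F}|\operatorname{Re}(w-a)|,\qquad U_0=Y\cap\{\lambda<2\eta\},\qquad U_1=Y\cap\{\lambda>\eta\}.$$
Each component of $U_0$ is a convex domain minus one point, and each component of $U_1$ is convex. The overlap $U_{01}=U_0\cap U_1$ has finitely many components, all convex, and their closures avoid $F$.

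Let $X_j=r^{-1}(U_j)$ and $X_{01}=X_0\cap X_1$, so that $X=X_0\cup X_1$. A connected covering of $\mathbb D^*$ is biholomorphic to $\mathbb D$ or $\mathbb D^*$. Therefore
$$\text{every component of }X_0\text{ or }X_1\text{ is biholomorphic to }\mathbb D\text{ or }\mathbb D^*.\tag{1}$$

## 3. The splitting lemma

**Lemma 1.** *There is a constant $K=K(Y)$ with the following property. Let $V$ be a finite-dimensional complex normed space, and let $T$ be a locally constant function on $X_{01}$ whose values are linear isometries of $V$. Then every $g\in H^\infty(X_{01},V)$ can be written as*
$$g=Tg_0+g_1,\qquad g_j\in H^\infty(X_j,V),\qquad\|g_j\|\le K\|g\|.$$

**Proof.** *Step 1: lifting.* Let $Y^+=\{|w|<2\}\setminus F$, and let $q:\mathbb D\to Y^+$ be the universal covering, with deck group $\Gamma$. The inclusion $Y\subset Y^+$ induces an isomorphism of fundamental groups. Hence $\Omega=q^{-1}(Y)$ is the universal covering of $Y$, with the same deck group, and $X=\Omega/\Gamma_X$ for a subgroup $\Gamma_X\subset\Gamma$. Put $\Omega_j=q^{-1}(U_j)$ and $\Omega_{01}=\Omega_0\cap\Omega_1$, and lift $g$ and $T$ to $\Omega_{01}$.

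The flat bundle on $\Omega$ with transition function $T$ is trivial, because $\Omega$ is simply connected. That is, there are locally constant isometry-valued functions $R_j$ on $\Omega_j$ with $R_0=R_1T$ on $\Omega_{01}$. For $\tau\in\Gamma_X$, the two locally constant functions $(R_j\circ\tau)R_j^{-1}$ agree on $\Omega_{01}$, so they equal one constant isometry $\rho(\tau)$.

Call a $V$-valued function $f$ *automorphic* if $f\circ\tau=\rho(\tau)f$ for all $\tau\in\Gamma_X$. The function $f=R_1g$ is automorphic on $\Omega_{01}$, and $\|f\|=\|g\|$. It suffices to write $f=f_0+f_1$, where $f_j$ is holomorphic and automorphic on $\Omega_j$ and $\|f_j\|\le K\|f\|$. Indeed, $g_j=R_j^{-1}f_j$ then descends to $X_j$, and $g=Tg_0+g_1$.

*Step 2: a summable weight.* Put
$$p(w)=\prod_{a\in F}(w-a),\qquad h=\Big(\frac{p\circ q}{q'}\Big)^2 .$$
The function $h$ is holomorphic and has no zeros in $\mathbb D$. We claim that
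$$\sum_{\gamma\in\Gamma}|h(\gamma z)|\le4^{|F|}\qquad(z\in\Omega).\tag{2}$$

Let $w=q(z)$ and $d=\operatorname{dist}(w,\partial Y^+)$. On the disc of radius $d$ about $w$, the map $q$ has inverse branches $\sigma_\gamma$ with $\sigma_\gamma(w)=\gamma z$. They are injective and have disjoint images in $\mathbb D$. The sub-mean-value inequality for $|\sigma_\gamma'|^2$ gives
$$\pi d^2\sum_\gamma|q'(\gamma z)|^{-2}=\pi d^2\sum_\gamma|\sigma_\gamma'(w)|^2\le\sum_\gamma\operatorname{area}(\operatorname{image}\sigma_\gamma)\le\pi .$$
So the sum in (2) is at most $|p(w)|^2/d^2$. As $|w|<1$, every factor of $p(w)$ has modulus at most $2$, and either $d>1$ or $d=|w-a|$ for some $a\in F$. In both cases $|p(w)|\le2^{|F|}d$. This proves (2).

*Step 3: a Poincaré series.* Fix a smooth function $\chi:\mathbb C\to[0,1]$ that equals $0$ near $\{\lambda\le\eta\}$ and $1$ near $\{\lambda\ge2\eta\}$. Then $\psi=\chi\circ q$ is smooth and $\Gamma$-invariant on $\mathbb D$.

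Choose one lift under $q$ of each component of $U_{01}$, and let $W$ be their union. The sets $\gamma^{-1}W$, $\gamma\in\Gamma$, partition $\Omega_{01}$. The closures of the components of $U_{01}$ are compact convex subsets of $Y^+$, so they lift too. Hence $W$ is relatively compact in $\mathbb D$, and
$$\beta=\sup_W|\psi_{\bar\zeta}/h|$$
is finite. It depends only on $Y$. Define
$$v_\gamma(z)=\frac{h(z)}{\pi}\int_W\frac{f(\gamma^{-1}\zeta)\,\psi_{\bar\zeta}(\zeta)}{h(\zeta)\,(z-\zeta)}\,d^2\zeta,\qquad u=\sum_{\gamma\in\Gamma}v_\gamma\circ\gamma,$$
where $d^2\zeta$ is area measure.

Each $v_\gamma$ is continuous on $\mathbb D$. We have $\int_{\mathbb D}|z-\zeta|^{-1}d^2\zeta\le4\pi$, and $1/(\pi z)$ is a fundamental solution of $\partial/\partial\bar z$. Therefore
$$|v_\gamma|\le4\beta\|f\|\,|h|,\qquad \bar\partial(v_\gamma\circ\gamma)=\mathbf 1_{\gamma^{-1}W}\,f\,\bar\partial\psi,$$
the second relation in the sense of distributions. By (2), the series for $u$ converges absolutely and boundedly on $\Omega$. Near any given point all but finitely many of its terms are holomorphic, because $\Gamma$ acts properly discontinuously. It follows that $u$ is continuous on $\Omega$, with
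$$|u|\le4^{|F|+1}\beta\|f\|,\qquad\bar\partial u=\mathbf 1_{\Omega_{01}}\,f\,\bar\partial\psi .$$

For $\tau\in\Gamma_X$, automorphy of $f$ gives $v_{\gamma\tau^{-1}}=\rho(\tau)v_\gamma$. Hence
$$u\circ\tau=\sum_\gamma v_{\gamma\tau^{-1}}\circ\gamma=\rho(\tau)u .$$

Finally, put
$$f_0=\psi f-u\ \text{ on }\Omega_0,\qquad f_1=(1-\psi)f+u\ \text{ on }\Omega_1,$$
where the products are extended smoothly by zero outside $\Omega_{01}$. These functions are continuous and automorphic. They satisfy $\bar\partial f_j=0$, so they are holomorphic. Their sum on $\Omega_{01}$ is $f$, and the required bound holds with $K=1+4^{|F|+1}\beta$. ∎

## 4. Two consequences of the splitting lemma

**Lemma 2** (the corona theorem on $X$). *If a column $f=(f_1,\dots,f_\ell)^t$ over $H^\infty(X)$ satisfies $0<\delta\le\max_i|f_i|\le M$ on $X$, then $f^tb=1$ for a column $b$ over $H^\infty(X)$ with $\|b\|\le C(Y,\ell,M,\delta)$.*

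**Proof.** By (1), we can apply (C) on every component of $X_0$ and $X_1$. On a punctured disc we first extend $f$ across the puncture; the inequalities persist by continuity. This gives holomorphic columns $b_j$ on $X_j$ with $f^tb_j=1$, bounded in terms of $\ell,M,\delta$.

On $X_{01}$, the skew-symmetric matrix $\Lambda=b_0b_1^t-b_1b_0^t$ satisfies $\Lambda f=b_0-b_1$. Apply Lemma 1, with $V$ the space of skew-symmetric matrices and $T$ the identity, to write $\Lambda=\Lambda_0+\Lambda_1$. Then
$$b_0-\Lambda_0f=b_1+\Lambda_1f\quad\text{on }X_{01}.$$
The two sides define a holomorphic column $b$ on $X$ with the required bound. Since $f^t\Lambda_jf=0$, we have $f^tb=1$. ∎

Let $N=\lceil2\pi K\rceil$. This integer depends only on $Y$.

**Lemma 3.** *For every locally constant function $c:X_{01}\to U(m)$ there are holomorphic maps $G_j:X_j\to GL_m(\mathbb C)$ with*
$$G_1=c\,G_0\ \text{ on }X_{01},\qquad\|G_j^{\pm1}\|\le2^N .$$

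**Proof.** Diagonalize $c$ on each component of $X_{01}$, choose the arguments of its eigenvalues in $(-\pi,\pi]$, and divide them by $N$. This gives a locally constant unitary function $s$ with
$$s^N=c,\qquad\|s-I\|\le\pi/N\le1/(2K).$$
We prove by induction on $\nu$ that the equation $G_1=s^\nu G_0$ has a solution with $\|G_j^{\pm1}\|\le2^\nu$. For $\nu=0$ take $G_j=I$.

Suppose that $G_0,G_1$ is such a solution for $\nu-1$. Apply Lemma 1 to the space of $m\times m$ matrices, the isometries $T(v)=s^\nu v\,s^{1-\nu}$, and the function $g=s-I$. We obtain
$$s-I=s^\nu g_0\,s^{1-\nu}+g_1,\qquad\|g_j\|\le\tfrac12 .$$
Equivalently,
$$(I+g_1)\,s^{\nu-1}=s^\nu(I-g_0).$$
Thus the pair $(I-g_0)G_0$, $(I+g_1)G_1$ solves the equation for $\nu$. The new factors and their inverses have norm at most $2$, which completes the induction. Take $\nu=N$. ∎

## 5. Factoring idempotents

**Proposition 4.** *Let $P=P^2$ be an $n\times n$ matrix over $H^\infty(X)$, of rank $m\ge1$. There are matrices $B$ and $B'$ over $H^\infty(X)$, of sizes $n\times m$ and $m\times n$, with*
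$$BB'=P,\qquad B'B=I_m,\qquad\|B\|\le2^N,\qquad\|B'\|\le2^N\|P\| .$$

**Proof.** The universal covering of $X$ is biholomorphic to $\mathbb D$. Lift $P$ to $\mathbb D$. By (B),
$$\mathcal E:=\{f\in H^2(\mathbb D,\mathbb C^n):Pf=f\}=\Theta H^2$$
for an inner matrix $\Theta$. The columns of $P$ lie in $\mathcal E$, so $P=\Theta\Phi$ for a matrix $\Phi$ with entries in $H^2$. The columns of $\Theta$ also lie in $\mathcal E$, so $P\Theta=\Theta$. Almost everywhere on the circle we therefore have $\Phi=\Theta^*P$ and $\Phi\Theta=\Theta^*\Theta=I$. Consequently, in $\mathbb D$,
$$\Theta\Phi=P,\qquad\Phi\Theta=I,\qquad\|\Theta\|\le1,\qquad\|\Phi\|\le\|P\|.\tag{3}$$
In particular, $\Theta$ has $m$ columns.

Let $\tau$ be a deck transformation of $\mathbb D\to X$. Composition with $\tau$ maps $H^2$ onto itself. Since $P\circ\tau=P$, it also maps $\mathcal E$ onto itself. Thus $\mathcal E=(\Theta\circ\tau)H^2$, and $\Theta\circ\tau$ is inner. Regard $\Theta$ as a multivalued function on $X$. By the uniqueness in (B), *any two of its local branches differ by a constant unitary right factor.*

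We claim that the branches of $\Theta$ are single-valued on each component of $X_0$ and $X_1$. By (1), only a component biholomorphic to $\mathbb D^*$ needs attention. Let $\zeta$ be its coordinate. Continuing a branch once counterclockwise around $0$ replaces $\Theta$ by $\Theta Q$, with $Q$ unitary. Let $v$ be a unit eigenvector of $Q$, with eigenvalue $e^{2\pi i\alpha}$, where $0\le\alpha<1$. Then $y(\zeta)=\zeta^{-\alpha}\Theta(\zeta)v$ is single-valued and holomorphic on $\mathbb D^*$, and (3) gives
$$\|P\|^{-1}|\zeta|^{-\alpha}\le|y(\zeta)|\le|\zeta|^{-\alpha}.$$
Since $\alpha<1$, the upper bound makes the singularity at $0$ removable. The lower bound then forces $\alpha=0$. Hence $Q=I$, which proves the claim.

Choose a branch $\Theta_j$ on each component of $X_j$. Since $\Theta_j$ is pointwise injective, the equation $\Theta_j\Phi_j=P$ determines the corresponding branch $\Phi_j$, so $\Phi_j$ is single-valued too. On $X_{01}$ we have
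$$\Theta_0=\Theta_1c,\qquad\Phi_1=c\,\Phi_0$$
for a locally constant unitary function $c$. Take $G_0,G_1$ from Lemma 3. Then
$$\Theta_0G_0=\Theta_1G_1,\qquad G_0^{-1}\Phi_0=G_1^{-1}\Phi_1\qquad\text{on }X_{01}.$$
So $B=\Theta_jG_j$ and $B'=G_j^{-1}\Phi_j$ are well defined and holomorphic on $X$. The identities and bounds follow from (3) and Lemma 3. ∎

## 6. Proof of the theorem

Apply Lemma 2 to the minors $\det A_J$, which are bounded by $M^k$. It gives $b_J\in H^\infty(X)$ with $\sum_Jb_J\det A_J=1$. Let $E_J$ be the constant $k\times n$ matrix that selects the rows indexed by $J$, so that $E_JA=A_J$. Then
$$L=\sum_Jb_J\operatorname{adj}(A_J)\,E_J\qquad\text{satisfies}\qquad LA=I_k .$$

Thus $P=I_n-AL$ is an idempotent of rank $n-k$. Write $P=BB'$ as in Proposition 4. We obtain an identity between $n\times n$ matrices:
$$\begin{pmatrix}A&B\end{pmatrix}\begin{pmatrix}L\\B'\end{pmatrix}=AL+BB'=I_n .$$

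Let $\widetilde A$ be $\begin{pmatrix}A&B\end{pmatrix}$ with its last column multiplied by $\det\begin{pmatrix}L\\B'\end{pmatrix}$. Then $\det\widetilde A=1$. Since $k<n$, the first $k$ columns are still those of $A$. The norms of $L$, $P$, $B$ and $B'$ are bounded in terms of $Y,n,M,\delta$, and hence so is $\|\widetilde A\|$. ∎

Because the bound does not depend on the covering, the theorem also holds for disconnected coverings: apply it on each component.
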